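# A short proof of the scaling limit for Crump–Mode–Jagers processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main theorem of W. Xu (arXiv:1809.05931) under weaker hypotheses, and correct one constant in its statement. The population size is not directly accessible to martingale methods, but the total remaining lifetime of the population is. A law of large numbers and a short Choquet–Deny argument show that the two are asymptotically proportional, uniformly in time. The classical diffusion approximation for martingales then finishes the proof.

## 1. Results

### 1.1 The model

In the $n$th population, an individual born at time $s$ with lifetime $L$ is alive during $[s,s+L)$. While alive, it produces litters at rate $\lambda_n$. Litter sizes have law $(p^n_k)_{k\ge1}$ with mean $m_n$. Immigrants arrive at rate $\zeta_n$, in batches with law $(q^n_k)_{k\ge1}$ and mean $a_n$.

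We call children and immigrants *newcomers*. Their lifetimes have law $\Lambda_n$, with tail $\bar\Lambda_n$, mean $\eta_n$ and second moment $2\sigma_n$. At time $0$ there are $Z_n(0)$ ancestors, whose lifetimes have density proportional to
$$
s_n(t)=\int_{(t,\infty)}e^{-\beta(y-t)/\gamma_n}\Lambda_n(dy),
$$
where $\beta\ge0$ is fixed and $\gamma_n$ is the time scale. All these choices are independent. Let $Z_n(t)$ be the number of individuals alive at time $t$, and put
$$X_n(t)=Z_n(\gamma_nt)/n .$$

The hypotheses of [1] are as follows. The convergence of $\zeta_n$ is implicit there.

**(X1)** $\gamma_n\to\infty$, $\gamma_n/n\to\gamma_*\in[0,\infty)$, $\zeta_n\to\zeta$, $(\lambda_n,\eta_n,\sigma_n)\to(\lambda,\eta,\sigma)\in(0,\infty)^3$, and $\gamma_n(1-\lambda_n\eta_n)\to b\in\mathbb R$. In particular, $\lambda\eta=1$.

**(X2)** The functions
$$
\phi_n(z)=n\gamma_n\sum_kp^n_k\big[(1-\tfrac zn)^k-(1-\tfrac zn)\big],\qquad
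\psi_n(z)=\gamma_n\sum_kq^n_k\big[1-(1-\tfrac zn)^k\big]
$$
converge locally uniformly, and the $\phi_n$ are uniformly Lipschitz on bounded intervals. The limits are written
$$
\phi(z)=mz+cz^2+\int_0^\infty(e^{-zu}-1+zu)\,\nu_0(du),\qquad
\psi(z)=az+\int_0^\infty(1-e^{-zu})\,\nu_1(du),
$$
with $c\ge0$ and measures $\nu_0,\nu_1$ on $(0,\infty)$.

**(X3)** For some $\alpha\in(1,2)$ and some $k_0$,
$$
\sup_n\Big[n\gamma_n\sum_{k\ge k_0}(k/n)^\alpha p^n_k+\sum_kk^\alpha q^n_k\Big]<\infty,\qquad
\lim_{k_1\to\infty}\limsup_n\gamma_n\sum_{k\ge k_1}kp^n_k=0 .
$$

**(X4)** $\bar\Lambda_n\le C_0\bar\Lambda^*$ for a law $\Lambda^*$ with a finite moment of order $2\alpha$.

Xu also assumes $\beta>-(b+m)/(\sigma\lambda)$, which we do not need. Throughout,
$$\kappa=\eta/\sigma=1/(\lambda\sigma),$$
and path spaces carry the Skorokhod $J_1$ topology.

**Theorem A** ([1, Theorem 4.5], with one constant corrected). *Assume (X1)–(X4) and $X_n(0)\Rightarrow X(0)$. Then $X_n\Rightarrow X$ in $\mathbf D(\mathbb R_+,\mathbb R_+)$, where, on an extension of the probability space,*
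$$
\begin{aligned}
X(t)={}&X(0)-\kappa(b+m)\int_0^tX(s)\,ds+\kappa\eta\,\Big\{a\zeta t+\int_0^t\!\!\int_0^\infty z\,N_1(ds,dz)\\
&+\sqrt{2c+2\gamma_*\sigma\lambda^2}\int_0^t\!\!\int_0^{X(s)}W(ds,du)+\int_0^t\!\!\int_0^\infty\!\!\int_0^{X(s-)}z\,\tilde N_0(ds,dz,du)\Big\}.
\end{aligned}\tag{1}
$$
*Here $W$ is a white noise of intensity $\lambda\,ds\,du$, and $N_0,N_1$ are independent Poisson measures of intensities $\lambda\,ds\,\nu_0(dz)\,du$ and $\zeta\,ds\,\nu_1(dz)$.*

**The correction.** In [1], the factor in front of the braces is $\kappa$ instead of $\kappa\eta$. The two agree when $\lambda=1$, but the printed version is false in general.

To see this, take $\gamma_n=n$, $\lambda_n=2$, exponential lifetimes of rate $2$, $p_1^n=q_1^n=\zeta_n=1$ and $Z_n(0)=0$. Then $Z_n$ is a critical birth-and-death chain with immigration, so $\mathbb EX_n(t)=t$. The printed equation gives $\mathbb EX(t)=2t$, contradicting Fatou's lemma. The extra factor is visible in (3.13)–(3.14) of [1], where a litter of size $l$ raises the population by $\lambda_nl$ instead of $l$.

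We deduce Theorem A from a result with weaker hypotheses. Put
$$\pi_n(k)=\gamma_np^n_{k+1}+\frac{\gamma_n}{n}q^n_k,\qquad k\ge1 .$$

**Theorem B.** *Assume (X1), $X_n(0)\Rightarrow X(0)$, and:*

* **(H1)** *$\gamma_n(1-m_n)\to m$ and $\gamma_na_n/n\to a$, with finite limits;*
* **(H2)** *$\sum_{k>\varepsilon n}k\pi_n(k)\to0$ for every $\varepsilon>0$;*
* **(H3)** *$\bar\Lambda_n\le H$ for a nonincreasing function $H\le1$ with $\int_0^\infty\sqrt H<\infty$.*

*Then $X_n\Rightarrow X$ in $\mathbf D(\mathbb R_+,\mathbb R_+)$, where, for a Brownian motion $B$,*
$$
dX=\kappa\big(\eta a\zeta-(b+m)X\big)\,dt+\sqrt{2\kappa\gamma_*X}\,dB. \tag{2}
$$

Theorem B gives Theorem A at full strength because (X1)–(X3) force $c=0$ and $\nu_0=\nu_1=0$. We prove this in Section 2. We also show there that Theorem A becomes false if (X3) is dropped to allow jumps.

### 1.2 Previous work and what is new

Sagitov [2] proved finite-dimensional convergence of critical CMJ processes to continuous-state branching processes. Lambert, Simatos and Zwart [3] proved functional convergence in the subcritical binary case without immigration, using local times of Lévy processes.

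Xu's proof [1] follows the resolvent approach used for Hawkes processes by Jaisson and Rosenbaum [4]. It requires a stochastic Volterra representation, uniform and Fourier estimates for resolvents, fractional moments of the population, control of five error processes, and stability of equations driven by infinite-dimensional semimartingales. As I recall it, the later multitype treatment [5] also rests on resolvents. I know of no simpler proof in this generality, although I could not search the literature and cite [2]–[9] from memory.

The main contribution here is a proof that needs none of those ingredients. It consists of three short lemmas and an exact balance equation. The weaker hypotheses, the corrected constant and the vanishing of the jump terms are by-products.

Several ideas are borrowed. Comparing a head count with a workload is the *state space collapse* of queueing theory; see Bramson [6] and, for processor sharing, Gromoll [7]. Lemma 3 is a compactness form of the Choquet–Deny theorem [8], and includes its classical proof by the Hewitt–Savage law. The integral in (H3) is familiar from multiplier inequalities for empirical processes.

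### 1.3 The cited limit theorem

Besides textbook facts such as the Doob and Burkholder–Davis–Gundy (BDG) inequalities, we use the following special case of [9, Chapter 7, Theorem 4.1].

**Diffusion approximation.** *Let $\mu$ and $v\ge0$ be continuous on $\mathbb R$, and suppose that the martingale problem for $\frac12v\,\partial^2+\mu\,\partial$ is well posed. Let $Y_n=x_0+P_n+Q_n$, with $P_n(0)=Q_n(0)=0$. Suppose that $P_n$ is continuous and adapted, and that $Q_n$ is a local martingale with continuous bracket $\langle Q_n\rangle$ and with jumps bounded by constants tending to $0$. Suppose that for all $K,T>0$, with $\theta_n=T\wedge\inf\{t:|Y_n(t)|\ge K\}$,*
$$
\sup_{t\le\theta_n}\Big(\Big|P_n(t)-\int_0^t\mu(Y_n)\,ds\Big|+\Big|\langle Q_n\rangle_t-\int_0^tv(Y_n)\,ds\Big|\Big)\to0\quad\text{in probability}. \tag{3}
$$
*Then $Y_n$ converges weakly to the corresponding diffusion started at $x_0$.*

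We apply it with $\mu(x)=\kappa(\eta a\zeta-(b+m)x)$ and $v(x)=2\kappa\gamma_*x^+$. Well-posedness follows from the Yamada–Watanabe theorem, since $\mu$ is Lipschitz and $\sqrt v$ is $\frac12$-Hölder.

## 2. Theorem B implies Theorem A

Assume (X1)–(X4). Then (H3) holds with $H=1\wedge C_0\bar\Lambda^*$, since $H(y)=O(y^{-2\alpha})$.

Condition (H2) follows from the second part of (X3) and the bound $\sum_{k>\varepsilon n}kq_k^n\le C(\varepsilon n)^{1-\alpha}$. Moreover,
$$\sum_kk\pi_n(k)=|\phi_n'(0)|+\gamma_na_n/n$$
is bounded, by (X2) and (X3).

To obtain (H1), fix $z>0$ and put $d_n(k)=n[1-(1-z/n)^k]$ for $n\ge z$. Then
$$
\phi_n(z)=-(1-\tfrac zn)\sum_k\gamma_np^n_{k+1}d_n(k),\qquad \psi_n(z)=\sum_k\frac{\gamma_n}nq_k^nd_n(k).
$$
Since $0\le kz-d_n(k)\le kz\min(1,kz/n)$, for every $\varepsilon>0$ we have
$$
\sum_k\pi_n(k)\,|kz-d_n(k)|\le C\varepsilon z^2+z\sum_{k>\varepsilon n}k\pi_n(k).
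$$
By (H2), the left side tends to $0$. Hence
$$
\phi_n(z)=\gamma_n(1-m_n)z+o(1),\qquad\psi_n(z)=\frac{\gamma_na_n}{n}z+o(1).
$$
Thus $\phi$ and $\psi$ are linear. Differentiating their representations twice gives $c=0$ and $\nu_0=\nu_1=0$, and (H1) follows. So Theorem B applies.

It remains to write (2) in the form (1). Take $N_0=N_1=0$, and let $W'$ be an independent white noise of intensity $ds\,du$. Put $e_s=X(s)^{-1/2}\mathbf 1_{(0,X(s)]}$, with $e_s=0$ if $X(s)=0$. For $\varphi\in L^2(\mathbb R_+)$, define
$$
W_t(\varphi)=\sqrt\lambda\int_0^t\langle\varphi,e_s\rangle\,dB_s+\sqrt\lambda\int_0^t\!\!\int_0^\infty\big(\varphi-\langle\varphi,e_s\rangle e_s\big)(u)\,W'(ds,du).
$$
This continuous martingale is linear in $\varphi$ and has bracket $\lambda t\|\varphi\|_2^2$. By Lévy's characterisation, $W$ is a white noise of intensity $\lambda\,ds\,du$. It satisfies $\int_0^t\int_0^{X(s)}W(ds,du)=\int_0^t\sqrt{\lambda X}\,dB$, which turns (2) into (1). ∎

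**Remark (the absence of jumps matters).** Take $\gamma_n=Z_n(0)=n$, $\lambda_n=\zeta_n=1$ and $\Lambda_n=\delta_1$. Let litters and batches have size $1$, except that either $p^n_n=n^{-2}$ or $q^n_n=n^{-1}$. Then (X1), (X2) and (X4) hold, with $\nu_0=\delta_1$ or $\nu_1=\delta_1$ respectively. The solution of (1) has upward jumps of size $\kappa\eta=\kappa=2$, whereas those of $X_n$ are at most $1$. So $J_1$ convergence fails.

## 3. Proof of Theorem B

### 3.1 Set-up

We may assume that $X_n(0)$ is deterministic and converges to some $x_0$. The general case follows by conditioning on $X_n(0)$, applying Skorokhod's representation to the initial values, and using bounded convergence.

Since $y\sqrt{H(y)}\le\int\sqrt H$, we have $\int(1+y)H(y)\,dy<\infty$. The laws $\Lambda_n$ are tight, and the claimed limit is the same along all subsequences. We may therefore also assume that $\Lambda_n\Rightarrow\Lambda$. Put
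$$
f_n=\lambda\bar\Lambda_n,\qquad f=\lambda\bar\Lambda,\qquad F(t)=\int_t^\infty f .
$$
By dominated convergence,
$$
\int_0^\infty(1+y)\,|f_n(y)-f(y)|\,dy\to0. \tag{4}
$$
Hence $\int f=\lambda\eta=1$ and $\int F=\lambda\sigma=1/\kappa$. Thus **$f$ and $\kappa F$ are probability densities**.

We work in the original time scale. For $t\ge0$, let
$$
x_n(t)=\frac{Z_n(t)}n,\qquad w_n(t)=\frac1n\sum_{\text{individuals alive at }t}(\text{remaining lifetime}).
$$
Set $x_n(t)=x_0$ for $t<0$, and let $\tilde x_n=x_n\mathbf 1_{[0,\infty)}$. Convolution means $(f*x)(t)=\int_0^\infty f(u)x(t-u)\,du$.

Fix $T>0$ and $r>x_0$, and let
$$\tau_n=\gamma_nT\wedge\inf\{t\ge0:x_n(t)\ge r\}.$$
Then $x_n\le r$ on $(-\infty,\tau_n)$, and $\tau_n\le Cn$. Constants $C$ may depend on $r$ and $T$, but not on $n$. We write
$$
U_n\approx V_n\quad\text{if}\quad\sup_{0\le t\le\tau_n}|U_n(t)-V_n(t)|\to0\ \text{ in probability.}
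$$

We shall show that $x_n\approx f*x_n$ and $w_n\approx F*x_n$. The first relation forces $x_n$ to be nearly constant on bounded time windows. The second then gives $x_n\approx\kappa w_n$.

### 3.2 Counting newcomers

Use the filtration that reveals each lifetime at birth. Litters arrive with intensity $\lambda_nZ_n(t-)$, and their sizes and lifetimes are independent of the past. There is no explosion, since suppressing deaths gives a Markov branching process with immigration and finite means.

Let $(t_i,L_i)$ be the arrival times and lifetimes of the newcomers. For $h\ge0$ with $\|h\|_n^2:=\int h^2\,d\Lambda_n<\infty$, put
$$J^h(t)=\frac1n\sum_{t_i\le t}h(L_i).$$
Split this sum into the first child of each litter and all other newcomers, and compensate each part. This gives
$$
J^h(t)=\Big(\int h\,d\Lambda_n\Big)\int_0^t\rho_n(s)\,ds+M^h(t)+R^h(t),\qquad \rho_n=\lambda_nm_nx_n+\frac{\zeta_na_n}n. \tag{5}
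$$
Here $M^h$ and $R^h$ are the martingales of the two parts. They are linear in $h$, and
$$
\langle M^h\rangle_t=\frac{\lambda_n\|h\|_n^2}{n}\int_0^tx_n(s)\,ds. \tag{6}
$$
We claim that, with $C$ and $\varepsilon_n\to0$ independent of $h$,
$$
\mathbb E\sup_{t\le\tau_n}|M^h(t)|\le C\|h\|_n,\qquad\mathbb E\sup_{t\le\tau_n}|R^h(t)|\le\varepsilon_n\|h\|_n. \tag{7}
$$

The first bound follows from (6) and Doob's inequality.

For the second, note that the other newcomers arrive in groups of size $k$ at rate $\lambda_nZ_n(t-)p^n_{k+1}+\zeta_nq^n_k$. The integral of this rate over $[0,\tau_n]$ is at most $Cn\pi_n(k)$. Each such group contributes a jump of $L^2$ norm at most $k\|h\|_n/n$. Use Doob's inequality for the groups with $k\le\varepsilon n$, and the expected total variation for the rest:
$$
\mathbb E\sup_{t\le\tau_n}|R^h(t)|\le C\|h\|_n\Big[\Big(\varepsilon\sum_kk\pi_n(k)\Big)^{1/2}+\sum_{k>\varepsilon n}k\pi_n(k)\Big].
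$$
The first sum is bounded by (H1), and the second tends to $0$ by (H2). Taking the infimum over $\varepsilon$ proves (7).

For an interval $I=(s,t]$ and $y\ge0$, let
$$J_y(I)=\frac1n\#\{i:t_i\in I,\ L_i>y\}.$$
Define the largest discrepancy over windows of length at most $u$:
$$
D_n(y,u)=\sup\Big\{\Big|J_y(I)-f_n(y)\int_I\tilde x_n\Big| : I=(s,t],\ t\le\tau_n,\ 0\le t-s\le u\Big\}.
$$

**Lemma 1.** *For all $y\ge0$ and $u>0$, we have $\mathbb ED_n(y,u)\to0$. Moreover, with $C$ independent of $y$ and $u$,*
$$\mathbb ED_n(y,u)\le C\big(\sqrt{H(y)}+uH(y)\big).$$

*Proof.* Take $h=\mathbf 1_{(y,\infty)}$ in (5), so that $\|h\|_n\le\sqrt{H(y)}$. By (H1), $m_n\to1$ and $a_n/n\to0$. Hence, on $[0,\tau_n)$, the difference $|\rho_n-\lambda x_n|$ is bounded by a deterministic sequence tending to $0$. Together with (7), this gives the stated bound. It also reduces the convergence to showing that the increments of $M^h(\cdot\wedge\tau_n)$ over windows of length at most $u$ are uniformly small in mean.

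Cover $[0,\gamma_nT]$ by $O(n)$ intervals $[ju,(j+1)u]$, and let
$$M_j(t)=M^h((ju+t)\wedge\tau_n)-M^h(ju\wedge\tau_n),\qquad 0\le t\le u.$$
By (6), $\langle M_j\rangle_u\le Cu/n$. Since $nM_j$ is a compensated counting process, $[M_j]=\langle M_j\rangle+M_j/n$. The BDG inequality gives, uniformly in $j$,
$$\mathbb E\sup_{t\le u}|M_j(t)|^4\le C\,\mathbb E\big([M_j]_u^2\big)=O(n^{-2}).$$
Summing over $j$ yields $\mathbb E\max_j\sup_t|M_j(t)|^4=O(1/n)$. Any increment over a window of length at most $u$ is bounded by $3\max_j\sup_t|M_j(t)|$. ∎

### 3.3 Two convolution relations

**Lemma 2.** *We have $x_n\approx f*x_n$ and $w_n\approx F*x_n$.*

*Proof.* **Ancestors.** Let $nA_n(t)$ be the number of ancestors alive at time $t$. The ancestors contribute $A_n(t)$ to $x_n(t)$, and $\int_t^\infty A_n$ to $w_n(t)$.

Since $0\le\bar\Lambda_n-s_n\le\beta\eta_n/\gamma_n$, we have $s_n\to\bar\Lambda$ almost everywhere, and $s_n\le H$. Consequently,
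$$
\mathbb EA_n(t)\to x_0F(t),\qquad \mathbb EA_n(t)\le C\int_t^\infty H,\qquad\operatorname{Var}A_n(t)\le C/n .
$$
Thus $\mathbb E|A_n(t)-x_0F(t)|\to0$ for each $t$. The convergence is uniform in $t$, in probability, because $A_n$ is nonnegative and nonincreasing, while $F$ is continuous and vanishes at infinity. Dominated convergence also gives $\mathbb E\int_0^\infty|A_n-x_0F|\to0$.

The ancestors' two contributions are therefore uniformly close to $x_0F(t)$ and $x_0\int_t^\infty F$. These are exactly the contributions of negative times to $(f*x_n)(t)$ and $(F*x_n)(t)$. It remains to compare the newcomers' contributions with $f*\tilde x_n$ and $F*\tilde x_n$. Let $0\le t\le\tau_n$.

**Number of newcomers.** Fix $\delta>0$, and let $I_j=(t-(j+1)\delta,\,t-j\delta]$ for $j\ge0$. A newcomer who arrived in $I_j$ is alive at $t$ if its lifetime exceeds $(j+1)\delta$, and only if its lifetime exceeds $j\delta$. Hence
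$$
\sum_jJ_{(j+1)\delta}(I_j)\le x_n(t)-A_n(t)\le\sum_jJ_{j\delta}(I_j).
$$
Since $f_n$ is nonincreasing, we also have
$$
\sum_jf_n((j+1)\delta)\int_{I_j}\tilde x_n\le(f_n*\tilde x_n)(t)\le\sum_jf_n(j\delta)\int_{I_j}\tilde x_n .
$$
By telescoping, the last two sums differ by at most $\lambda r\delta$. Therefore
$$
|x_n(t)-A_n(t)-(f*\tilde x_n)(t)|\le\lambda r\delta+\sum_{j\ge0}D_n(j\delta,\delta)+r\int|f_n-f| .
$$
The right side does not depend on $t$. The series tends to $0$ in mean by Lemma 1 and dominated convergence, since $\sum_j\sqrt{H(j\delta)}<\infty$. Use (4) and then let $\delta\downarrow0$. This proves the first relation.

**Remaining lifetime of newcomers.** For $t_i\le t$, we have $(L_i-(t-t_i))^+=\int_0^\infty\mathbf 1\{t-t_i<y<L_i\}\,dy$. Summing over $i$ gives
$$
w_n(t)-\int_t^\infty A_n=\int_0^\infty J_y\big((t-y,t]\big)\,dy .
$$
By Fubini's theorem,
$$
(F*\tilde x_n)(t)=\int_0^\infty f(y)\int_{t-y}^t\tilde x_n(s)\,ds\,dy .
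$$
These two expressions differ by at most
$$\int_0^\infty D_n(y,y)\,dy+r\int_0^\infty y\,|f_n(y)-f(y)|\,dy.$$
This tends to $0$ in mean, by (4), Lemma 1 and the integrability of $\sqrt{H(y)}+yH(y)$. ∎

### 3.4 Population size and remaining lifetime are proportional

The next lemma is deterministic.

**Lemma 3.** *For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $z:(-\infty,0]\to\mathbb R$ is measurable, $|z|\le r$ on $(-\infty,0)$, and $\sup_{t\le0}|z(t)-(f*z)(t)|\le\delta$, then*
$$|z(0)-\kappa(F*z)(0)|\le\varepsilon .$$

*Proof.* Suppose that, for some $\varepsilon$, there are counterexamples $z_j$ with $\delta=1/j$. The functions $f*z_j$ are bounded by $r$. They are equicontinuous, because translation is continuous in $L^1$. By the Arzelà–Ascoli theorem, along a subsequence $f*z_j$, and hence $z_j$, converges locally uniformly on $(-\infty,0]$ to a bounded continuous function $z$. Dominated convergence gives $z=f*z$.

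Let $(S_k)$ be a random walk started at $0$ with step density $f$, and fix $t\le0$. Then $z(t-S_k)$ is a bounded martingale. Its limit is invariant under finite permutations of the steps, so it is almost surely constant by the Hewitt–Savage law. The martingale is therefore constant, and $z(t-S_1)=z(t)$ almost surely.

As a nonincreasing density, $f$ is positive on some interval $(0,\ell)$. By continuity, $z$ is constant on $[t-\ell,t]$. Since $t$ was arbitrary, $z$ is constant. As $\kappa F$ is a probability density, it follows that $z_j(0)-\kappa(F*z_j)(0)\to0$ along the subsequence, a contradiction. ∎

At negative times, $x_n=f*x_n$ holds exactly. On the event $\sup_{[0,\tau_n]}|x_n-f*x_n|\le\delta$, we can therefore apply Lemma 3 to $z=x_n(t+\cdot)$ for every $t\in[0,\tau_n]$. Together with Lemma 2, this gives
$$
x_n\approx\kappa F*x_n\approx\kappa w_n. \tag{8}
$$

### 3.5 The limit

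Each living individual uses up its lifetime at unit speed, and each newcomer adds its own. With $\mathrm{id}(y)=y$, this gives the exact balance equation
$$
w_n(t)=w_n(0)-\int_0^tx_n(s)\,ds+J^{\mathrm{id}}(t). \tag{9}
$$
Let $h_n(y)=y\wedge\sqrt n$. Then
$$\|\mathrm{id}-h_n\|_n^2\le2\int_{\sqrt n}^\infty yH(y)\,dy\to0.$$
Hence $\|h_n\|_n^2\to2\sigma$, and (7) gives $M^{\mathrm{id}}+R^{\mathrm{id}}\approx M^{h_n}$.

Define $Y_n=x_0+P_n+Q_n$ by
$$
P_n(t)=\kappa\int_0^t\Big[\eta_n\zeta_n\frac{\gamma_na_n}n-\gamma_n(1-\lambda_n\eta_nm_n)X_n(s)\Big]ds,\qquad Q_n(t)=\kappa M^{h_n}(\gamma_nt).
$$
This process does not depend on $r$ or $T$. Insert (5) into (9), multiply by $\kappa$ and use (8). We obtain
$$
\sup_{t\le\tau_n/\gamma_n}|X_n(t)-Y_n(t)|\to0\quad\text{in probability}. \tag{10}
$$

The jumps of $Q_n$ are at most $\kappa/\sqrt n$, and (6) gives
$$
\langle Q_n\rangle_t=\kappa^2\lambda_n\|h_n\|_n^2\,\frac{\gamma_n}n\int_0^tX_n(s)\,ds .
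$$
By (X1) and (H1), the coefficients converge:
$$
\eta_n\zeta_n\frac{\gamma_na_n}n\to\eta a\zeta,\qquad\gamma_n(1-\lambda_n\eta_nm_n)\to b+m,\qquad\kappa^2\lambda_n\|h_n\|_n^2\frac{\gamma_n}n\to2\kappa\gamma_* . \tag{11}
$$

It suffices to check (3) for $K>x_0$. Choose $r=K+2$. For large $n$, the jump bound gives $|Y_n|\le K+1$ on $[0,\theta_n]$. If $\tau_n/\gamma_n<\theta_n$, then $X_n(\tau_n/\gamma_n)\ge K+2$, so the supremum in (10) is at least $1$. Hence $\mathbb P(\tau_n/\gamma_n<\theta_n)\to0$, and
$$
\sup_{t\le\theta_n}|X_n(t)-Y_n(t)|\to0\quad\text{in probability}. \tag{12}
$$
Now (11), (12) and $X_n\ge0$ imply (3). The diffusion approximation gives $Y_n\Rightarrow X$, the diffusion with coefficients $\mu$ and $v$.

In particular, $\sup_{t\le T}|Y_n(t)|$ is tight, so $\lim_{K\to\infty}\limsup_n\mathbb P(\theta_n<T)=0$. Thus (12) holds with $T$ in place of $\theta_n$, for every $T$, and $X_n\Rightarrow X$. Since each $X_n$ is nonnegative, so is $X$, and $X$ solves (2). This proves Theorem B, and with it Theorem A. ∎
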